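\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\sos}{\preccurlyeq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Matching upper and lower bounds for dictionary learning\\ at near-linear sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In dictionary learning we see samples $y=Ax$, where $x\in\R^m$ is random and sparse, and
want to find the unknown matrix $A\in\R^{n\times m}$. Arora, Bhaskara, Ge and Ma proposed
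that this should be possible whenever the features are {\em individually recoverable}.
They gave a quasipolynomial algorithm for a class of sparse matrices, and left open a
general definition and an algorithm to match it.

We call a feature individually recoverable if some linear function of $y$ reads it with
interference at most $\delta$. For $\delta\le c/\log^4m$ we learn every such dictionary
exactly, in time $m^{O(\log m/\log(1/\delta))}$. The binary features need not be
independent. They only need a well-conditioned covariance and the usual Chernoff bounds.
For Gaussian dictionaries with $m=\mathrm{poly}(n)$ and sparsity $k\le n/\log^9n$, the
running time is $n^{O(\log n/\log(n/k))}$.

We prove a statistical query lower bound with the same exponent. Take a Gaussian
dictionary, independent features and slight Gaussian noise, and let an adversary discard
each sample with probability at most $1/n$. Then the complexity is
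$n^{\Omega(\log n/\log(n/k))}$, although polynomially many samples determine the
dictionary. So in this model, at sparsity $n/\mathrm{poly}(\log n)$, quasipolynomial time
is the price of tolerating even minute dependence among the features.
\end{abstract}

\section{Introduction}

Dictionary learning, or sparse coding, explains data vectors $y\in\R^n$ as combinations
$y=Ax$ of a few columns of an unknown matrix $A\in\R^{n\times m}$. Olshausen and
Field~\cite{OF97} introduced it as a model of visual cortex. It later became a standard
tool in image processing, and it is now used to look for features stored in superposition
in neural networks~\cite{Elh22}. We write $k$ for the typical number of nonzero entries of
$x$. The case of most interest is the overcomplete one, $m>n$.

If $A$ is known and has the restricted isometry property (RIP), then $x$ can be recovered
for $k$ almost as large as $n$~\cite{CRT06}. The first provable algorithms for unknown $A$
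stopped near $k=\sqrt n$~\cite{SWW12,AGM14,AAN13}. Arora, Bhaskara, Ge and Ma~\cite{ABGM14}
reached $k=n/\mathrm{poly}(\log n)$ in quasipolynomial time, for sparse matrices whose
columns overlap little. They suggested that what really matters is that each feature can
be recognized on its own. They also remarked that pairwise independence of the features,
together with concentration of linear forms in $x$, should be all that is needed. Two
questions remain from their work. Can {\em every} dictionary with individually recoverable
features be learned under such weak assumptions? And is quasipolynomial time necessary?

Later algorithms for near-linear sparsity rely on exact identities in the distribution of
$x$. For independent features the problem is independent component analysis, which Goyal,
Vempala and Xiao~\cite{GVX14} solve in polynomial time when a Khatri--Rao power of $A$ of
constant order is well conditioned. Barak, Kelner and Steurer~\cite{BKS15} allow some
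dependence, but need the non-square moments of $x$ of a certain degree to vanish. For
$m=O(n)$ they reach constant accuracy in time $m^{O(\log m/\log(m/k))}$. Ma, Shi and
Steurer~\cite{MSS16} make this polynomial when $\norm A$ and the accuracy are constants.
Novikov and White~\cite{NW22} learn a class of RIP dictionaries in polynomial time from
uniformly random supports and independent symmetric values. Awasthi and
Vijayaraghavan~\cite{AV18} let most supports be adversarial for $k$ up to about $\sqrt n$,
again with independent symmetric values. On the negative side, the worst-case optimization
problem is NP-hard~\cite{Til15}. We know of no earlier superpolynomial lower bound for
random or RIP dictionaries.

This paper answers both questions. The first answer is an algorithm, and holds up to the
power of $\log m$ in the definition of recoverability. The second is a lower bound in the
statistical query model. The two have the same exponent, up to a constant factor.

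\subsection{When is a feature individually recoverable?}

As in \cite{ABGM14}, the coordinates of $x$ are {\em features} and those of $y$ are
{\em pixels}. That paper detects a feature by summing the pixels in a {\em signature set}.
The sum is useful because it responds strongly to one feature, weakly to each of the
others, and has small variance. We keep these three properties and allow any linear
function of the pixels, which we call a {\em readout}. The definition is then invariant
under invertible linear maps of the pixels, and it covers sparse, incoherent and RIP
matrices together. It is an average-case relative of the linear accessibility studied by
Garg, Kleinberg and Peng~\cite{GKP26}. The learner is told only that readouts exist.

The running time has a simple explanation. A feature moves its readout by about $1/\delta$
standard deviations, but it may be present only once in $m$ samples. It dominates the
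$t$th moment when $\delta^{-t}\gg m$, that is, when $t\gg\log m/\log(1/\delta)$. Our
algorithm uses this moment. With independent features a constant-order moment also carries
information about $A$, but the signal is faint. We show that a faint dependence can erase
it from every moment of order up to a constant fraction of $t$.

\paragraph{Origin of the techniques.}
The algorithm uses the sum-of-squares method. Selecting a subset of the samples with
bounded moments follows \cite{HL18,KSS18}, and rounding by reweighting follows
\cite{BKS15}. Diakonikolas, Hopkins, Pensia and Tiegel~\cite{DHPT24} showed that generic
chaining yields sum-of-squares certificates for all subgaussian distributions. We use their
idea. Sparse vectors are not subgaussian at the scale we need, so we rely instead on the
theorems of Talagrand~\cite{Tal21} (building on Bednorz and Martynek~\cite{BM22}) and of
Park and Pham~\cite{PP24} on selector processes. Lower bounds from matching moments go
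back to \cite{DKS17}. Versions without a $\chi^2$ condition, with spherical designs, and
with spherical harmonics appear in \cite{DKRS23,DKS23,JKMS25}. The work in our lower bound
is to match the moments while changing the standard sparse model almost not at all.

\section{Definitions and Results}\label{sec:defs}

We receive i.i.d.\ samples $y=Ax+\zeta$, where $x\in\{0,1\}^m$, the vector $\zeta$ is
noise, and $n\le m$. The $j$th column of $A$ is $A_j$. Each feature is present with
probability about $\rho\ge1/m$, and $k=\rho m$. We say $x$ is {\em $\rho$-Bernoulli} if
its entries are independent with mean $\rho$. The norm $\norm\cdot$ is the Euclidean or
operator norm.

\subsection{Learning individually recoverable features}

Fix a constant $K\ge1$.
\begin{description}
\item[Assumption 1:] (Weakly dependent features)
\begin{enumerate}
\item[(a)] $(\rho/K)I\preceq\Cov(x)\preceq K\rho I$.
\item[(b)] For all $\lambda\in\R^m$ and $u>0$,
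$\Pr\big[|\ip{\lambda,x-\E x}|>K(\sqrt{u\rho}\,\norm\lambda+u\norm\lambda_\infty)\big]\le2e^{-u}$.
\item[(c)] For all $S\subseteq[m]$, $\Pr[x_j=1\text{ for all }j\in S]\le(K\rho)^{|S|}$.
\end{enumerate}
\item[Assumption 2:] (Individually recoverable features) Every feature $j$ has a readout
$w_j\in\R^n$ with
\[\ip{w_j,A_j}=1,\qquad|\ip{w_j,A_i}|\le\delta\ \ (i\ne j),\qquad
\rho\sum_{i=1}^m\ip{w_j,A_i}^2\le\delta^2 .\]
\item[Assumption 2':] (Normalized form) Assumption 2 holds, $\rho\norm A^2\le1$, and
$\norm{w_j}\le\delta$ for all $j$.
\end{description}

Pairwise independence with means $\rho$ gives (a). Parts (b) and (c) are Chernoff bounds
for linear forms. No moment of $x$ is required to vanish or to factor. In particular,
Assumption 1 holds with an absolute $K$ whenever the law of $x$ is pointwise within a
factor $2$ of the $\rho$-Bernoulli law. Indeed, probabilities and variances change by at
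most that factor, and the mean of $\ip{\lambda,x}$ moves by at most
$\sqrt{2\rho}\norm\lambda$.

Here are three examples of Assumption 2. In each, $w_j=A_j/\norm{A_j}^2$.
\begin{itemize}
\item A $0/1$ matrix with $d$ ones per column, pairwise overlaps at most $\kappa$, and row
sums at most $1/\rho$ has $\delta=\sqrt{\rho+\kappa/d}$.
\item An RIP matrix of order $k+1$ with constant $\delta_0$ and unit columns has
$\delta=\sqrt{\rho+2\delta_0^2}$. To see this, split the other columns into groups of
size $k$.
\item For $m=\mathrm{poly}(n)$ and $\log^2m\le k\le n$, a matrix with independent
$N(0,1/(4k))$ entries satisfies Assumption 2' with $\delta=3\sqrt{k/n}$, with probability
$1-o(1)$.
\end{itemize}

\noindent{\bf Conventions.} We write $L=\log m$ and take $m$ sufficiently large. The
positive constants $c,C$ and those in $O(\cdot)$ depend only on $K$, and may change from
line to line. The algorithm knows $m,\rho,\delta$ and $K$. Columns are recovered up to a
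permutation. As is customary, we count real arithmetic operations and treat explicitly
bounded semidefinite programs as solvable in time polynomial in their size.

\begin{theorem}[Exact recovery]\label{thm:exact}
Suppose $\zeta=0$ and Assumptions 1 and 2 hold with $\delta\le c/\log^4m$. There is an
algorithm that uses $m^{O(\log m/\log(1/\delta))}$ time and samples, and outputs $A$
exactly with probability $1-O(1/m)$.
\end{theorem}

\begin{theorem}[Noisy samples]\label{thm:noisy}
Suppose Assumptions 1 and 2' hold with $\delta\le1/\log^4m$. Suppose $\norm\zeta\le\log m$,
where $\zeta$ may depend arbitrarily on $x$. With the time, samples and success
probability of Theorem~\ref{thm:exact}, Algorithm~\ref{alg:main} outputs
\begin{enumerate}
\item $m$ linear threshold functions that recover all of $x$ from a fresh sample $y$ with
probability $1-m^{-\omega(1)}$, and
\item vectors $\hat A_j$ with $\norm{\hat A_j-A_j}\le O(\log m)\le O(\delta\log m)\norm{A_j}$.
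\end{enumerate}
If running time is not a concern, $\mathrm{poly}(m)$ samples suffice.
\end{theorem}

Both theorems are proved in Section~\ref{sec:alg}. The time is polynomial when
$\delta\le m^{-\Omega(1)}$, and is never more than $m^{O(\log m/\log\log m)}$. On the
sparse matrices of \cite{ABGM14} we need the overlaps to be smaller by a polylogarithmic
factor, so their theorems are not formally special cases of ours.

\subsection{A matching lower bound}

A {\em statistical query} algorithm~\cite{Kea98} with tolerance $\tau$ adaptively chooses
functions $f:\R^n\to[-1,1]$. For each it receives a number within $\tau$ of $\E f(y)$. Its
computation is otherwise unrestricted.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $m=n^{12}$, $n^{0.95}\le k\le n/\log n$ and $\rho=k/m$. Let $A$ have independent
$N(0,1/(4k))$ entries, let $x$ be $\rho$-Bernoulli, and let $\zeta\sim N(0,I/(4n))$ be
independent of $x$. There is a rule, depending on $A$, that discards the sample
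$y=Ax+\zeta$ with a probability that is at most $1/n$ for every $(x,\zeta)$, and there is
an even integer
\[t=\Theta\Big(\frac{\log n}{\log(n/k)}\Big),\]
such that the following holds. Suppose an algorithm makes at most $n^{t/8}$ statistical
queries with tolerance $n^{-t/8}$ to the distribution of the surviving samples, and outputs
at most $m$ unit vectors. For a suitable valid choice of answers, the probability that some
output $v$ and some column satisfy $|\ip{v,A_j}|\ge0.1\norm{A_j}$ is $o(1)$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. The law of the surviving $(x,\zeta)$ is pointwise
within a factor $1\pm2/n$ of the original law. So Assumption 1 holds, and $\norm\zeta\le1$
except with probability $e^{-\Omega(n)}$. By the third example above,
Theorem~\ref{thm:noisy} applies to these same instances when $k\le n/\log^9n$. Throughout
the range $n^{0.95}\le k\le n/\log^9n$, both bounds therefore read
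\[n^{\Theta(\log n/\log(n/k))}.\]
This is polynomial if $k\le n^{1-\Omega(1)}$ and superpolynomial if $k=n^{1-o(1)}$. If
nothing is discarded, the instances fall in the polynomial-time setting of \cite{GVX14}.

\medskip\noindent{\em Remark:} Theorem~\ref{thm:lower} concerns a restricted model of
computation, and our algorithm, as written, also looks at individual samples. The hard
features are pairwise independent only up to a factor $1\pm O(1/n)$. The hard dictionary
is dense, and we did not optimize the exponent $12$. We leave open a reduction from a
standard hardness assumption, and a lower bound for sparse nonnegative dictionaries.

\section{The Learning Algorithm}\label{sec:alg}

We first prove Theorem~\ref{thm:noisy}. The samples that contain feature $j$ form a cluster
around $A_j$ with small covariance, and $w_j$ separates this cluster from the other
samples. We write polynomial constraints that describe such a cluster and readout
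(Section~\ref{sec:cluster}). We then show that any solution of their semidefinite
relaxation must respond strongly to some true column (Section~\ref{sec:moment}).
Conditioning the solution on a few samples reveals that column (Section~\ref{sec:round}).
Finally, the same relaxation tells us which candidates are genuine
(Section~\ref{sec:finish}).

Throughout this section,
\[t=2\Big\lceil\frac{100L}{\log(1/\delta)}\Big\rceil,\qquad N=m^{10},\qquad r=\delta^{-0.52}.\]
Assumption 2' gives $1/m\le\rho\le\delta^2$. We will repeatedly use
\begin{equation}\label{eq:params}
400\le t\le L\le\delta^{-1/4},\qquad m^{1/t}\le\delta^{-0.005},\qquad
\norm{A_i-A_j}\ge\frac1{2\delta}\quad(i\neq j).
\end{equation}
The last inequality holds because $\ip{w_j,A_j-A_i}\ge1-\delta$. Also
$\rho/K\le\E x_j\le K\rho$ by Assumption 1.

\subsection{Clusters and Readouts}\label{sec:cluster}

We begin by centering. Let $\hat y$ be the mean of $m^4$ samples, and let $\hat x$ be the
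mean of their hidden vectors. By Markov's inequality, $\norm{\hat x-\E x}\le\rho$ with
probability $1-O(m^{-2})$, and we condition on this. For later samples put
$\bar x=x-\hat x$ and
\[\bar y=y-\hat y=A\bar x+\bar\zeta .\]
Then $\norm{\bar\zeta}\le2L$, $\norm{\bar y}\le2m$, and $0\le\hat x_j\le(K+1)\rho$.
Assumption 1(b) holds for $\bar x$ in place of $x-\E x$, with constant $K+2$.

Draw $N$ samples $\bar y^1,\dots,\bar y^N$, and let $S_j=\{i:x^i_j=1\}$.

\begin{Lem}\label{lem:cluster}
There are $\eta=CL\delta$ and $\sigma=CL$ such that, with probability $1-O(1/m)$, for all
$j\in[m]$ and $i\in[N]$,
\[|S_j|\ge\frac{\rho N}{2K},\qquad|\ip{w_j,\bar y^i}-x^i_j|\le\eta,\qquad
\frac1{\rho N}\sum_{i\in S_j}(\bar y^i-A_j)(\bar y^i-A_j)^T\preceq\sigma^2I .\]
\end{Lem}
\begin{proof}
The first claim is a Chernoff bound. For any $v$, writing $\lambda=A^Tv$,
\begin{equation}\label{eq:read}
\ip{v,\bar y}=\lambda_jx_j-\lambda_j\hat x_j+\sum_{l\ne j}\lambda_l\bar x_l+\ip{v,\bar\zeta},
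\qquad\rho\norm\lambda^2\le\norm v^2 .
\end{equation}
Taking $v=w_j$ and using Assumption 1(b) with $u=13L$ gives the second claim.

For the third, let $v$ be a unit vector. When $x_j=1$, the quantity $\ip{v,\bar y-A_j}$ is
the sum of the last three terms in \eqref{eq:read}. Split the indices $l\ne j$ into small
ones, with $|\lambda_l|\le1$, and the set $B$ of the rest. The sum $Z$ over small indices
satisfies $\Pr[|Z|>Cu]\le2e^{-u}$ for $u\ge1$. Hence
$\E[x_jZ^2]\le C\rho L^2+m^{-2}$. For the rest we have
$\sum_B|\lambda_l|\le\norm\lambda^2\le1/\rho$, so Assumption 1(c) gives
\[\E\Big[x_j\Big(\sum_B|\lambda_l|x_l\Big)^2\Big]
\le(K\rho)^2\norm\lambda^2+(K\rho)^3\Big(\sum_B|\lambda_l|\Big)^2\le C\rho .\]
The remaining terms $\sum_B|\lambda_l|\hat x_l$, $|\lambda_j|\hat x_j$ and
$|\ip{v,\bar\zeta}|$ are at most $CL$. Therefore the matrix
$\rho^{-1}x_j(\bar y-A_j)(\bar y-A_j)^T$ has mean at most $CL^2I$. Its Frobenius norm is at
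most $9m^3$. By Chebyshev's inequality its empirical mean is within $1$ of its mean, except
with probability $81m^{-4}$.
\end{proof}

Let $P(w)=\E\ip{w,\bar y}^t$, and let $\hat P$ be its empirical version on a separate batch
of $m^{O(t)}$ samples. Since $\norm{\bar y}\le2m$, with probability $1-O(1/m)$ the
coefficient tensors of $P$ and $\hat P$ are within $2^{-t-1}m^{-2}$ in Frobenius norm. From
now on we assume this and the conclusion of Lemma~\ref{lem:cluster}.

The system $\cA$ has variables $w,\mu\in\R^n$ and $z\in\R^N$. They stand for a readout, a
column, and the indicator of a cluster.
\begin{align}
&z_i^2=z_i,\qquad(\ip{w,\bar y^i}-z_i)^2\le\eta^2\qquad(i\in[N]),\label{c1}\\
&\norm w^2\le\delta^2,\qquad\norm\mu^2\le m,\qquad\ip{w,\mu}=1,\label{c2}\\
&\frac1{\rho N}\sum_{i=1}^Nz_i(\bar y^i-\mu)(\bar y^i-\mu)^T\preceq\sigma^2I,\label{c3}\\
&\hat P(w)\ge2^{-t}m^{-2}.\label{c4}
\end{align}
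For every $j$, the triple $(w_j,A_j,\mathbf 1_{S_j})$ is a solution. For \eqref{c4}, note
that $\ip{w_j,\bar y}\ge1/2$ with probability at least $\rho/(2K)$, by \eqref{eq:read}. So
$P(w_j)\ge2^{-t}\rho/(2K)$.

\paragraph{The relaxation.}
Write the constraints as $h=0$ or $H\succeq0$, where $H$ is a polynomial or a symmetric
matrix of polynomials, and include $H=1$. We write $f\sos g$ if $g-f$ is a sum of terms
$hp$ and $p^THp$, each of degree at most $4t$. Here $p$ is a polynomial or a vector of
polynomials. A {\em pseudo-expectation} is a linear functional $\pE$ on polynomials of
degree at most $4t$ such that $\pE1=1$, and $\pE f\le\pE g$ whenever $f\sos g$. Finding one
is a semidefinite program of size $m^{O(t)}$, and every real solution of the constraints
gives one.

We use the following standard rules, always within the degree bound.
\begin{itemize}
\item The relation $\sos$ may be multiplied by a sum of squares. Modulo $z_i^2=z_i$, both
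$z_i$ and $1-z_i$ are squares.
\item If $f\sos g$ and both are sums of squares, then $f^s\sos g^s$.
\item A nonnegative univariate polynomial is a sum of squares. So is $\Phi(f,g)$, when
$f,g$ are sums of squares and the binary form $\Phi$ is nonnegative on $[0,\infty)^2$.
\item The seminorm $(\pE\norm f^2)^{1/2}$ obeys the Cauchy--Schwarz and triangle
inequalities.
\end{itemize}
The tensor $\pE w^{\otimes t}$ flattens to a positive semidefinite matrix of trace
$\pE\norm w^t\le1$, so its Frobenius norm is at most $1$. Hence \eqref{c4} implies
\begin{equation}\label{eq:big}
\pE P(w)\ge2^{-t-1}m^{-2}.
\end{equation}
This is the only way in which we use \eqref{c4}.

\subsection{Large Moments Come from Columns}\label{sec:moment}

We want to deduce from \eqref{eq:big} that $\pE\ip{w,A_j}^t$ is large for some $j$. We
cannot expand $P$, because we know almost nothing about the mixed moments of $x$. Instead
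we view $\pE P(w)$ as a moment of a seminorm of $\bar y$, and compare $x$ with an
independent vector. The comparison is derived from the theorems of Talagrand and of Park
and Pham in Appendix~\ref{app:compare}.

\begin{Lem}\label{lem:compare}
Let $b$ be $\rho$-Bernoulli, and let $e_1,\dots,e_m$ be the standard basis. For every
seminorm $\sn\cdot$ on $\R^m$,
\[\big(\E\sn{\bar x}^t\big)^{1/t}\le Ct\Big(\E\sn{b-\rho\mathbf 1}+\max_j\sn{e_j}\Big).\]
\end{Lem}

\begin{Lem}\label{lem:moment}
Every pseudo-expectation for $\cA$ has $\pE\ip{w,A_j}^t\ge\delta^{0.52t}$ for some $j$.
\end{Lem}
\begin{proof}
Put $\beta=\delta^{0.52}$ and $\lambda_j=\ip{w,A_j}$. Suppose that
$\pE\lambda_j^t\le\beta^t$ for all $j$.

The function $v\mapsto\pE\ip{w,v}^t$ is nonnegative and homogeneous of even degree $t$. It
is convex, since its second derivative in direction $v'$ is
$t(t-1)\pE[\ip{w,v}^{t-2}\ip{w,v'}^2]\ge0$. So $\sn v=(\pE\ip{w,v}^t)^{1/t}$ is a seminorm
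on $\R^n$. It satisfies $\sn v\le\delta\norm v$ and $\sn{A_j}\le\beta$. We have
$\pE P(w)=\E\sn{\bar y}^t$. Apply Lemma~\ref{lem:compare} to the seminorm $\sn{A\,\cdot}$,
and symmetrize with independent random signs $\varepsilon_j$. This gives
\begin{equation}\label{eq:sym}
(\pE P(w))^{1/t}\le Ct\,(M^{1/t}+\beta)+2L\delta,\qquad
M=\pE\,\E_{b,\varepsilon}\Big(\sum_j\varepsilon_jb_j\lambda_j\Big)^t .
\end{equation}

To bound $M$, let $s=t/2$, $V=\sum_jb_j\lambda_j^2$ and $M_l=\pE\,\E_bV^l$. Averaging over
the signs leaves only monomials in the $\lambda_j^2$, and these are squares. Comparing
their coefficients gives $M\le t^sM_s$. A second comparison of coefficients gives
\[\E_bV^l\sos\sum_j\rho\lambda_j^2\,\E_b(V+\lambda_j^2)^{l-1}
\sos3\Big(\rho\sum_j\lambda_j^2\Big)\E_bV^{l-1}+l^l\rho\sum_j\lambda_j^{2l},\]
where the last step uses $(f+g)^{l-1}\le3f^{l-1}+l^lg^{l-1}$ for $f,g\ge0$. Now
$\rho\sum_j\lambda_j^2\sos\norm w^2\sos\delta^2$. For $l\le s$ we also have
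$\lambda_j^{2l}\sos\beta^{2l}+\beta^{2l-t}\lambda_j^t$. Thus
\[M_l\le3\delta^2M_{l-1}+2m\,l^l\beta^{2l},\qquad M_0=1 .\]
It follows that $M_s\le2m(3\delta^2+s\beta^2)^s$, and so $M^{1/t}\le Ct\,m^{1/t}\beta$.

By \eqref{eq:params} and \eqref{eq:sym},
\[(\pE P(w))^{1/t}\le Ct^2m^{1/t}\beta+2L\delta\le C\delta^{0.015}.\]
But \eqref{eq:big} gives $(\pE P(w))^{1/t}\ge\delta^{0.01}/4$. This is a contradiction,
since $\delta\le L^{-4}$ is small.
\end{proof}

\subsection{Identifying a Column}\label{sec:round}

Let $X_j=|S_j|^{-1}\sum_{i\in S_j}z_i$ be the fraction of the $j$th cluster that is
selected. Both $X_j$ and $1-X_j$ are sums of squares modulo \eqref{c1}. The next lemma says
that a strong response to $A_j$ forces a large overlap with $S_j$, and that a large overlap
forces $\mu$ to be close to $A_j$.

\begin{Lem}\label{lem:overlap}
For every $j$, the following hold with proofs of degree at most $10$:
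\[(\ip{w,A_j}-X_j)^2\sos CL^2\delta^2,\qquad X_j\norm{\mu-A_j}^2\sos8K\sigma^2 .\]
\end{Lem}
\begin{proof}
All averages below are over $i\in S_j$. By Lemma~\ref{lem:cluster}, the average of
$(\bar y^i-A_j)(\bar y^i-A_j)^T$ is at most $2K\sigma^2I$. Therefore
\[(\ip{w,A_j}-X_j)^2\sos2\,\mathrm{avg}\,\ip{w,A_j-\bar y^i}^2
+2\,\mathrm{avg}\,(\ip{w,\bar y^i}-z_i)^2\sos4K\sigma^2\delta^2+2\eta^2 .\]
Next put $h=\mu-A_j$ and $a=8K\sigma^2$. Using \eqref{c3} for the first term,
\[X_j\norm h^4=\mathrm{avg}\,z_i\ip{h,h}^2
\sos2\,\mathrm{avg}\,z_i\ip{h,\bar y^i-\mu}^2+2\,\mathrm{avg}\,\ip{h,\bar y^i-A_j}^2
\sos a\norm h^2 .\]
Multiplying by $X_j$ shows that $Y=X_j\norm h^2$ satisfies $Y^2\sos aY$. Finally,
$a(a-Y)=(a-Y)^2+(aY-Y^2)$, so $Y\sos a$.
\end{proof}

For $T\in[N]^t$ let $z_T=\prod_{i\in T}z_i$. Call $T$ {\em heavy} if $\pE z_T\ge\delta^t$.
For heavy $T$ define $\pE_Tf=\pE[z_Tf]/\pE z_T$. Since $z_T$ is a square modulo \eqref{c1},
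the functional $\pE_T$ respects $\sos$ in degrees up to $2t$.

\begin{Lem}\label{lem:round}
For every pseudo-expectation for $\cA$ there are a feature $j$ and a heavy $T$ with
$\pE_T\norm{\mu-A_j}^2\le r^2$.
\end{Lem}
\begin{proof}
Take $j$ from Lemma~\ref{lem:moment}, and let $\alpha=(\pE X_j^t)^{1/t}$. By
Lemma~\ref{lem:overlap}, $\ip{w,A_j}^2\sos2X_j^2+CL^2\delta^2$. Raising this to the power
$t/2$ gives $\delta^{0.52}\le2\alpha+CL\delta$. Hence $\alpha\ge\delta^{0.52}/3$.

The inequality $X^{t-1}\le\alpha^{t-1}+X^t/\alpha$ holds for all real $X$. Multiplying the
second part of Lemma~\ref{lem:overlap} by $X_j^{t-1}$, we get
\[\pE\big[X_j^t\norm{\mu-A_j}^2\big]\le8K\sigma^2\,\pE X_j^{t-1}
\le\frac{16K\sigma^2}{\alpha}\,\alpha^t\le\frac{r^2}2\,\alpha^t .\]
The last step uses $\sigma^2/\alpha\le C\delta^{-1.02}$.

Now $X_j^t$ is the average of $z_T$ over $T\in S_j^t$. The tuples with
$\pE z_T\ge\alpha^t/2$ are heavy, and they contribute at least $\alpha^t/2$ to the average
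of $\pE z_T$. Every term $\pE[z_T\norm{\mu-A_j}^2]$ is nonnegative. So one of these tuples
has $\pE[z_T\norm{\mu-A_j}^2]\le r^2\,\pE z_T$.
\end{proof}

We can afford to try every $T$, so we get a list of candidates $\pE_T\mu$, at least one of
which is near a column. To recognize it, say that $\nu\in\R^n$ {\em passes} if
$\cA\cup\{\norm{\mu-\nu}^2\le r^2\}$ has a pseudo-expectation $\pE$. In that case let
$v(\nu)=\pE w$.

\begin{Lem}\label{lem:test}
Every point within distance $r$ of a column passes. Conversely, if $\nu$ passes, then
$\norm{\nu-A_j}\le2r$ for some $j$, and $v=v(\nu)$ satisfies
\[\norm v\le\delta,\qquad|\ip{v,A_j}-1|\le3\delta r,\qquad
|\ip{v,A_l}|\le C\delta^{3/4}\quad(l\ne j).\]
\end{Lem}
\begin{proof}
The solution $(w_j,A_j,\mathbf 1_{S_j})$ proves the first claim.

Suppose $\nu$ passes. Lemma~\ref{lem:round} gives $j$ and $T$ with
$\pE_T\norm{\mu-A_j}^2\le r^2$. The added constraint gives $\pE_T\norm{\mu-\nu}^2\le r^2$.
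So $\norm{\nu-A_j}\le2r$. Using the added constraint once more,
$\pE\norm{\mu-A_j}^2\le9r^2$, now without conditioning. By Cauchy--Schwarz,
$\norm v\le\delta$ and $|\ip{v,A_j}-1|=|\pE\ip{w,A_j-\mu}|\le3\delta r$.

For $l\ne j$, Lemma~\ref{lem:overlap} gives
\[X_l\norm{A_l-A_j}^2\sos2X_l\norm{\mu-A_l}^2+2\norm{\mu-A_j}^2
\sos16K\sigma^2+2\norm{\mu-A_j}^2 .\]
By \eqref{eq:params}, $0\le\pE X_l\le C\delta^2r^2=C\delta^{0.96}$. By
Lemma~\ref{lem:overlap} again, $|\ip{v,A_l}-\pE X_l|\le CL\delta\le C\delta^{3/4}$.
\end{proof}

\subsection{Getting the Whole Dictionary}\label{sec:finish}

\begin{algorithm}[ht]
\caption{Learning individually recoverable features}\label{alg:main}
\begin{algorithmic}[1]
\STATE Center the data, draw $\bar y^1,\dots,\bar y^N$, and compute $\hat P$. Set
$\cL=\emptyset$.
\WHILE{$|\cL|<m$}
\STATE Find a pseudo-expectation for $\cA\cup\{\norm{\mu-\nu}^2\ge100r^2:\nu\in\cL\}$.
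\STATE Among the points $\pE_T\mu$ with $T$ heavy, find one that passes and has distance
more than $4r$ from every point of $\cL$. Add it to $\cL$.
\ENDWHILE
\STATE For each $\nu\in\cL$, output the threshold function $[\ip{v(\nu),\bar y}>1/2]$.
Output also the mean of $\bar y$ over those of $N$ fresh samples on which this function
is $1$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
We claim that the points of $\cL$ always lie within $2r$ of distinct columns. Suppose this
holds and $|\cL|<m$. An unmatched column has distance at least $1/(2\delta)-2r\ge10r$ from
$\cL$, so the system in line 3 is feasible. Take $j$ and $T$ from Lemma~\ref{lem:round}.
Then $\pE_T\mu$ is within $r$ of $A_j$, so it passes. For $\nu\in\cL$ we have
$\pE_T\norm{\mu-\nu}^2\ge100r^2$, and hence $\norm{A_j-\nu}\ge9r$. So $\pE_T\mu$ has
distance at least $8r$ from $\cL$, and line 4 finds a point. By Lemma~\ref{lem:test},
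whichever point it finds is within $2r$ of a column. That column is unmatched, since
otherwise the point would be within $4r$ of $\cL$. This proves the claim. The algorithm
solves at most $m(N^t+1)$ programs of size $m^{O(t)}$.

Let $v=v(\nu)$ for the point $\nu$ matched to $A_j$. Combine \eqref{eq:read} with
Lemma~\ref{lem:test} and Assumption 1(b), taking $u=c\delta^{-3/4}\ge cL^3$. This shows that
$|\ip{v,\bar y}-x_j|<1/2$ for a fresh sample, except with probability $2e^{-cL^3}$. A union
bound proves part 1, and shows that all $N$ fresh samples are decoded correctly with high
probability. By Lemma~\ref{lem:cluster} applied to those samples, the mean of the $j$th
cluster is within $\sqrt{2K}\sigma$ of $A_j$. Since $\norm{A_j}\ge1/\delta$, part 2
follows.

If time is not a concern, replace \eqref{c4} by $\sum_iz_i\ge\rho N/(2K)$ and search over
real solutions. Every column still gives a solution. The Vapnik--Chervonenkis inequality
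for halfspaces shows that, with probability $1-O(1/m)$, every solution has
$\Pr[\ip{w,\bar y}\ge1/2]\ge\rho/(4K)$. So \eqref{eq:big} holds for evaluation at that
solution. The analysis above applies to these evaluations, and only $O(N)$ samples are
used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Assumption 1(a), $\Sigma=\Cov(y)$ is within a factor $K$ of $\rho AA^T$. We work inside
its range. There $\norm{\Sigma^{-1/2}(y-\E y)}^2\le Km^2$, so $\mathrm{poly}(m)$ samples
give $\hat\Sigma$ with $\hat\Sigma/2\preceq\Sigma\preceq2\hat\Sigma$. Multiply all samples
by $(2K\hat\Sigma)^{-1/2}$. The new dictionary $B$ satisfies
$I/(4K^2)\preceq\rho BB^T\preceq I$. The transformed readouts $w_j'$ have
$B^Tw_j'=A^Tw_j$, and so $\norm{w_j'}\le2K\delta$. Thus Assumption 2' holds with
$2K\delta$, and Theorem~\ref{thm:noisy} lets us decode $m^4$ fresh samples without error.

The decoded vectors span $\R^m$ with high probability. Indeed, for any unit vector
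$\lambda$ we have $\E\ip{\lambda,x}^2\ge\rho/K$ and $\ip{\lambda,x}^2\le m$. So each sample
leaves any given proper subspace with probability at least $1/(Km^2)$. Solving the linear
equations $y^i=Ax^i$ now gives $A$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We first show that, on each sphere about the origin,
the distribution of $y$ looks almost uniform to polynomials of low degree. Discarding a few
samples then makes it look exactly uniform to them. Finally, a random rotation hides such a
distribution from every statistical query.

Multiplying by $2\sqrt k$, we may write $y=Gx+\omega g$. Here $G$ and $g$ have independent
standard Gaussian entries, and $\omega^2=k/n$. In this section, $t$ is the largest even
integer with
\begin{equation}\label{eq:t}
(100\,nL^2/k)^{4t}\le\sqrt n .
\end{equation}
For $n^{0.95}\le k\le n/\log n$ we have $t\ge2$, $t=\Theta(\log n/\log(n/k))$ and $t=o(L)$.

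We write $\E_\theta$ for the uniform average over the unit sphere of $\R^n$. Norms
$\norm f_p$ of functions on the sphere refer to this average. A probability measure on the
sphere is a {\em $t$-design} if it agrees with $\E_\theta$ on all polynomials of degree at
most $t$.

Let $\phi_a$ be the density of $N(0,aI)$. Let $Q$ be the law of $y$ when $G$ is drawn afresh
for each sample. Under $Q$, given that $x$ has $s$ ones, $y$ has density
$\phi_{s+\omega^2}$. For fixed $G$, its density relative to this one is
\[\Lambda_s(y)=\E_{x:\,|x|=s}\phi_{\omega^2}(y-Gx)\,\big/\,\phi_{s+\omega^2}(y).\]
Call a pair $(s,r)$ {\em typical} if $k/2\le s\le2k$ and
$|r/\sqrt{s+\omega^2}-\sqrt n|\le L$. (The letter $r$ now denotes a radius.) By Chernoff
and Gaussian concentration bounds, $(|x|,\norm y)$ is typical under $Q$ except with
probability $e^{-L^2/3}$.

\subsection{Low-Degree Statistics Are Nearly Uniform}

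Let $\gamma(s,r)$ be the least number such that every polynomial $f$ of degree at most $4t$
satisfies
\[\big|\E_\theta[(\Lambda_s(r\theta)-1)f(\theta)]\big|\le\gamma(s,r)\norm f_2 .\]

\begin{Lem}\label{lem:gamma}
For every typical $(s,r)$, we have $\E_G[9^t\gamma(s,r)^2]\le n^{2.5}/m$.
\end{Lem}
\begin{proof}
For a function $f$ on the sphere and $v\in\R^n$, define
\[F^f(v)=\E_\theta\big[f(\theta)\,\phi_{\omega^2}(r\theta-\sqrt s\,v)\big/\phi_{s+\omega^2}(r\theta)\big].\]
If $v$ is standard Gaussian, then $\E F^f(v)=\E_\theta f$. Also
$\E_\theta[\Lambda_s(r\theta)f(\theta)]=\E_{|x|=s}F^f(Gx/\sqrt s)$. Let $Y$ range over an
orthonormal basis of spherical harmonics of degrees $0,\dots,4t$. Then
\begin{equation}\label{eq:var}
\E_G\gamma^2=\sum_Y\mathrm{Var}_G\Big(\E_{|x|=s}F^Y(Gx/\sqrt s)\Big).
\end{equation}

We first bound $F^1(v)$. It is the density of $\norm{\sqrt s\,v+\omega g}^2$ at $r^2$,
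divided by the density of $(s+\omega^2)\chi_n^2$ at $r^2$. The numerator is at most
$\omega^{-2}$, because the variable has an independent summand $\omega^2\chi^2_{n-1}$. The
density of $\chi_n$ is at least a constant at its mode $\sqrt{n-1}$, and near the mode its
logarithm has second derivative at least $-3$. So this density is at least $e^{-2L^2}$
within distance $L$ of $\sqrt n$. The change of variables costs a factor
$\mathrm{poly}(n)$. Hence $F^1\le e^{3L^2}$ everywhere.

Fix $Y$ of degree $\ell$. Put $F=F^Y$ and $\epsilon=1/(3L^2)$. Under the Gaussian measure,
$\E|F|\le\E_\theta|Y|\le1$. By Cauchy--Schwarz, $F^2\le F^1F^{Y^2}$, so
$\E F^2\le e^{1/\epsilon}$. H\"older's inequality then gives $\E|F|^{1+\epsilon}\le e$. Let
$F_d$ be the Hermite component of $F$ of degree $d$. By Fact~\ref{fact:gauss},
\[\sum_d\epsilon^d\,\E F_d^2\le e^2 .\]
By the Funk--Hecke formula, $F(v)$ is a function of $\norm v$ times $Y(v/\norm v)$.
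Therefore $F_d=0$ for $d<\ell$.

Let $x,x'$ be independent and uniform with $s$ ones, and let $J=\ip{x,x'}$. The Gaussian
vectors $Gx/\sqrt s$ and $Gx'/\sqrt s$ have correlation $J/s$. By Fact~\ref{fact:gauss},
the term of $Y$ in \eqref{eq:var} equals
\[\E_J\sum_{d\ge\ell'}(J/s)^d\,\E F_d^2\;\le\;
e^2\,\E\Big(\frac J{\epsilon s}\Big)^{\ell'}+e^{3L^2}\Pr[J>\epsilon s],
\qquad\ell'=\max\{\ell,1\}.\]
The $i$th factorial moment of $J$ is at most $(s^2/m)^i$, and $s^2\le m/2$. Hence
$\E J^{\ell}\le\ell^\ell s^2/m$ for $\ell\ge1$, and $\Pr[J>\epsilon s]\le2^{-\epsilon s}$.

There are at most $(6n/\ell)^\ell$ basis elements of degree $\ell\ge1$. Since
$\epsilon s\ge n^{0.9}$, the second terms sum to less than $1/m$. Altogether,
\[\E_G\gamma^2\le\frac1m+\frac{4e^2k^2}m\sum_{\ell=0}^{4t}\Big(\frac{36nL^2}k\Big)^\ell
\le\frac{n^2}m\Big(\frac{36nL^2}k\Big)^{4t}.\]
As $9\cdot36^4\le100^4$, the lemma follows from \eqref{eq:t}.
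\end{proof}

\subsection{Making Them Exactly Uniform}

\begin{Lem}\label{lem:design}
If $3^t\gamma(s,r)\le n^{-3/2}$, there is a function $q$ on the sphere with
$|q|\le4n^{-3/2}$ such that $(1+q(\theta))\Lambda_s(r\theta)$ is the density of a
$t$-design.
\end{Lem}
\begin{proof}
Write $\Lambda=\Lambda_s(r\theta)$. Let $f$ have degree at most $t$, with $\norm f_2=1$. By
Fact~\ref{fact:sphere}, $\norm{f^2}_2\le3^t$ and $\norm{f^4}_2\le49^t$. Apply the
definition of $\gamma$ to $f^2$ and $f^4$, and use \eqref{eq:t}. This gives
\[\E_\theta[\Lambda f^2]\ge1-3^t\gamma\ge\tfrac12,\qquad
\E_\theta[\Lambda f^4]\le9^t+49^t\gamma\le2\cdot9^t .\]
By H\"older's inequality,
\[\E_\theta[\Lambda|f|]\ge\frac{\E_\theta[\Lambda f^2]^{3/2}}{\E_\theta[\Lambda f^4]^{1/2}}
\ge\frac{3^{-t}}4 .\]
So, on polynomials of degree at most $t$, the functional
$f\mapsto\E_\theta[(1-\Lambda)f]$ has norm at most $4\cdot3^t\gamma$ with respect to
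$L^1(\Lambda\,d\theta)$. By the Hahn--Banach theorem it equals $\E_\theta[q\Lambda f]$ for
some $q$ with $|q|\le4\cdot3^t\gamma$. That is, $\E_\theta[(1+q)\Lambda f]=\E_\theta f$ for
all such $f$, including $f=1$.
\end{proof}

\begin{Lem}\label{lem:thin}
With probability $1-o(1)$ over $G$, the following hold.
\begin{enumerate}
\item The pair $(|x|,\norm y)$ is typical except with probability $e^{-L^2/4}$.
\item There is a function $h(s,y)$ with $|h-1|\le5n^{-3/2}$ such that
$h(s,r\theta)\Lambda_s(r\theta)$ is the density of a $t$-design for every typical $(s,r)$,
and $h(s,r\theta)=1$ for all other $(s,r)$.
\end{enumerate}
The event that ensures this is invariant under rotations of $G$.
\end{Lem}
\begin{proof}
Part 1 is Markov's inequality.

For part 2, take a grid of spacing $n^{-4}$ in the typical radii for each $s$. This gives
at most $n^6$ pairs. By Lemma~\ref{lem:gamma} and a union bound, all of them satisfy
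$3^t\gamma\le n^{-3/2}$, except with probability $n^{6+3+2.5}/m=o(1)$. With probability
$1-o(1)$, all columns of $G$ also have norm at most $2\sqrt n$. Then, on typical spheres,
\[\norm{\nabla\log\Lambda_s(y)}\le\frac{\norm y+4k\sqrt n}{\omega^2}
+\frac{\norm y}{s+\omega^2}\le n^2 .\]
For typical $(s,r)$, let $r_0$ be a nearest grid radius, and let $q$ be given by
Lemma~\ref{lem:design} at $(s,r_0)$. Set
\[h(s,r\theta)=(1+q(\theta))\,\Lambda_s(r_0\theta)/\Lambda_s(r\theta).\]
The logarithm of the last ratio is at most $n^{-2}$ in absolute value, so
$|h-1|\le5n^{-3/2}$. All the conditions we imposed on $G$ are invariant under rotations.
\end{proof}

\subsection{Hiding a Design from Statistical Queries}

\begin{Lem}\label{lem:rotate}
Let $\nu$ be a $t$-design with $t$ even, let $|f|\le1$, and let $U$ be a uniformly random
orthogonal matrix. Then
\[\E_U\Big(\E_{\theta\sim\nu}f(U\theta)-\E_\theta f\Big)^2
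\le\Big(\frac{2t}{n-1}\Big)^{t/2}.\]
\end{Lem}
\begin{proof}
Expand $f=\sum_\ell f_\ell$ in spherical harmonics. Let $\theta,\theta'$ be independent
with law $\nu$, and put $a=\ip{\theta,\theta'}$. By Fact~\ref{fact:sphere}, the left side
equals $\sum_{\ell\ge1}\norm{f_\ell}_2^2\,\E P_\ell(a)$. The terms with $\ell\le t$ vanish
because $\nu$ is a design.

For $\ell>t$, the integral formula in Fact~\ref{fact:sphere} gives
\[|P_\ell(a)|\le\E_\xi\big(a^2+(1-a^2)\xi^2\big)^{\ell/2}
\le\E_\xi\big(a^2+(1-a^2)\xi^2\big)^{t/2}\le2^{t/2-1}(a^t+\E\xi^t).\]
The middle step holds because the base is at most $1$. Since $\nu$ is a design, $\E a^t$ is
the same as for uniform points, and is at most $(t/n)^{t/2}$. Similarly
$\E\xi^t\le(t/(n-1))^{t/2}$. Finally, $\sum_\ell\norm{f_\ell}_2^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $G=UR$ by the QR decomposition. Then $U$ is a uniformly random orthogonal matrix,
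independent of $R$. With probability $1-o(1)$, the matrix $R$ satisfies
Lemma~\ref{lem:thin}; otherwise we discard nothing. Fix such an $R$ and its function $h$.
Keep each sample with probability
\[\frac{h(|x|,U^{-1}y)}{1+5n^{-3/2}}\in\Big[1-\frac1n,\,1\Big],\]
and let $D_U$ be the law of the surviving $y$.

Define a second law $D'_U$ as follows. Draw $(s,r)$ as $(|x|,\norm y)$ is drawn under $Q$.
If the pair is typical, draw $\theta$ from the design of Lemma~\ref{lem:thin}, and
otherwise draw $\theta$ uniformly. Output $rU\theta$. The law of $(|x|,y)$, weighted by
$h$, agrees with this construction on typical pairs. Both give mass at most $e^{-L^2/4}$ to
the other pairs. So $D_U$ and $D'_U$ have total variation distance $O(e^{-L^2/4})$. This is
less than $\tau/4$, where $\tau=n^{-t/8}$, because $t=o(L)$.

Fix a query $f$. Apply Lemma~\ref{lem:rotate} on each sphere and average over $(s,r)$ by
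Jensen's inequality. Chebyshev's inequality then gives
\[\Pr_U\Big[\big|\E_{D_U}f-\E_Qf\big|>\tau\Big]
\le\frac4{\tau^2}\Big(\frac{2t}{n-1}\Big)^{t/2}.\]

Answer each query by $\E_Qf$ whenever this is valid. Fix the random bits of the algorithm,
and consider its run when all answers come from $Q$. The queries and outputs of this run do
not depend on $U$. All of its answers are valid except with probability
\[4n^{3t/8}\Big(\frac{2t}{n-1}\Big)^{t/2}=4\Big(\frac{2t\,n^{3/4}}{n-1}\Big)^{t/2}=o(1).\]
Each column of $UR$ points in a uniformly random direction. So the probability that some
output of this run has correlation $0.1$ with some column is at most
$2m^2e^{-n/200}=o(1)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

Write $\sn\lambda=\sup_{a\in T}\ip{a,\lambda}$, where $T\subset\R^m$ is compact and
symmetric and contains $0$. Put $W=\E\sn{b-\rho\mathbf 1}$ and $B=\max_j\sn{e_j}$. Every
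$a\in T$ has $\norm a_\infty\le B$.

Take $T\subseteq T_1+T_2$ from Fact~\ref{fact:decomp}. Write $0=a_1+a_2$ with $a_i\in T_i$,
and replace each $T_i$ by $T_i-a_i$. This does not change the $\gamma$-functionals, and it
at most doubles the third quantity in that fact. So we may assume $0\in T_1$. Then
$\norm a_\infty\le CW$ on $T_1$, since the diameter is at most a constant times $\gamma_1$.
After deleting unused points of $T_2$, we have $\norm a_\infty\le B':=B+CW$ on $T_2$.

By Assumption 1(b) and Fact~\ref{fact:chain}, for $u\ge1$,
\begin{equation}\label{eq:T1}
\Pr\Big[\sup_{a\in T_1}|\ip{a,\bar x}|>CuW\Big]\le e^{-u}.
\end{equation}

For $T_2$, define $F(S)=\sup_{a\in T_2}\sum_{j\in S}|a_j|$. Let $[m]_p$ be the random set
that contains each element independently with probability $p$. We know that
$\E F([m]_\rho)\le CW$. For $a\in T_2$,
\begin{equation}\label{eq:T2}
|\ip{a,\bar x}|\le F(\mathrm{supp}\,x)+(K+1)\rho\norm a_1\le F(\mathrm{supp}\,x)+CW .
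\end{equation}
We may assume that $F$ is not identically zero. Let $p=2K\rho<1$. We can obtain $[m]_\rho$
from $[m]_p$ by keeping each element with probability $1/(2K)$. So Jensen's inequality
gives $\E F([m]_p)\le2K\,\E F([m]_\rho)\le CW$. Let $\mathcal H$ be the family from
Fact~\ref{fact:pp}. Its members are nonempty, and every $S$ with $F(S)\ge C_1W$ contains one
of them, for a suitable constant $C_1$.

Suppose $F(\mathrm{supp}\,x)\ge C_1W+uB'$. After deleting fewer than $u$ elements from the
support, $F$ is still at least $C_1W$. So we can greedily find disjoint members
$H_1,\dots,H_l$ of $\mathcal H$ inside the support, with total size at least $u$. By
Assumption 1(c), a given such sequence lies in the support with probability at most
$2^{-u}\prod_ip^{|H_i|}$. Summing over all sequences,
\[\Pr\big[F(\mathrm{supp}\,x)\ge C_1W+uB'\big]
\le2^{-u}\sum_{l\ge1}\Big(\sum_{H\in\mathcal H}p^{|H|}\Big)^l\le2^{-u}.\]
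Together with \eqref{eq:T1} and \eqref{eq:T2}, this shows that
$\Pr[\sn{\bar x}>Cu(W+B)]\le2^{1-u}$ for all $u\ge1$. Integrating the tail proves the
lemma.\qed

\section{Probability Inequalities}

The constants in this appendix are absolute. We write $\gamma_1,\gamma_2$ for Talagrand's
chaining functionals. They are invariant under translation, and each bounds the diameter up
to a constant factor. We need nothing else about them beyond the next two facts.

\begin{Fact}[{\cite[Theorem 11.12.1]{Tal21}}]\label{fact:decomp}
Let $b$ be $\rho$-Bernoulli with $\rho\le1/2$, let $T\subset\R^m$, and let
$W=\E\sup_{a\in T}|\ip{a,b-\rho\mathbf 1}|$. There are sets $T_1,T_2$ with
$T\subseteq T_1+T_2$ such that each of
\[\sqrt\rho\,\gamma_2(T_1,\ell_2),\qquad\gamma_1(T_1,\ell_\infty),\qquad
\E\sup_{a\in T_2}\sum_j|a_j|b_j\]
is at most $CW$.
\end{Fact}

\begin{Fact}[{\cite[Theorem 3.5]{Dir15}}]\label{fact:chain}
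Let $d_1,d_2$ be metrics on $T$. Suppose a process satisfies
$\Pr[|Z_a-Z_{a'}|>\sqrt u\,d_2(a,a')+u\,d_1(a,a')]\le2e^{-u}$ for all $a,a'\in T$ and $u>0$.
Then for $a_0\in T$ and $u\ge1$,
\[\Pr\Big[\sup_{a\in T}|Z_a-Z_{a_0}|>Cu\big(\gamma_2(T,d_2)+\gamma_1(T,d_1)\big)\Big]\le e^{-u}.\]
\end{Fact}

\begin{Fact}[{\cite[Theorem 1.2]{PP24}}]\label{fact:pp}
Let $F(S)=\sup_{a\in T}\sum_{j\in S}|a_j|$ and $0<p<1$, with $0<\E F([m]_p)<\infty$. There
is a family $\mathcal H$ of subsets of $[m]$ with $\sum_{H\in\mathcal H}p^{|H|}\le1/2$ such
that every $S$ with $F(S)\ge C\,\E F([m]_p)$ contains a member of $\mathcal H$.
\end{Fact}

\begin{Fact}[Mehler's formula and Nelson's inequality; see {\cite[Chapter 11]{OD14}}]\label{fact:gauss}
Let $F=\sum_dF_d$ be a Hermite expansion. If $v,v'$ are standard Gaussian vectors with
correlation $a$, then $\E F(v)F(v')=\sum_da^d\,\E F_d^2$. For $0<\epsilon\le1$,
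\[\sum_d\epsilon^d\,\E F_d^2\le\big(\E|F|^{1+\epsilon}\big)^{2/(1+\epsilon)}.\]
\end{Fact}

\begin{Fact}[\cite{Bec92,AH12}]\label{fact:sphere}
A polynomial $f$ of degree at most $t$ on the sphere satisfies
$\norm f_p\le(p-1)^{t/2}\norm f_2$ for $p\ge2$. If $f=\sum_\ell f_\ell$ is a harmonic
expansion and $U$ is a uniformly random orthogonal matrix, then
\[\E_Uf(U\theta)f(U\theta')=\sum_\ell\norm{f_\ell}_2^2\,P_\ell(\ip{\theta,\theta'}).\]
Here $P_\ell$ is the Gegenbauer polynomial normalized by $P_\ell(1)=1$. It satisfies
$P_\ell(a)=\E_\xi(a+\mathrm i\sqrt{1-a^2}\,\xi)^\ell$, where $\xi$ is a coordinate of a
uniformly random unit vector in $\R^{n-1}$.
\end{Fact}

\end{document}
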